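# **k**-core percolation on multiplex networks with overlapping edges and loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the **k**-core problem for multiplex networks whose layers share edges, contain short loops and have correlated degrees. The network is a random superposition of arbitrary graphs, each carrying a fixed combination of colours. A measure-preserving relabelling of the vertices shows that, at every finite size, the **k**-core is also a core of each single graph, with thresholds built from independent random marks. This gives closed equations in which a graph enters only through its response to independent random thresholds. We prove that their largest solution is the limiting core size, away from its jumps, for any combination of configuration-model graphs and graphs made of finite motifs. The result also covers lattices combined with Erdős–Rényi graphs. For two Erdős–Rényi layers, overlap changes the nature of the transition: the (1,2)- and (2,2)-cores can be born continuously, and the (2,2)-core can jump afterwards.

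## I. INTRODUCTION

The $k$-core of a network is what remains when vertices with fewer than $k$ neighbours are deleted repeatedly. Its size in uncorrelated random graphs is well understood, and for $k\ge3$ it typically appears with a jump [1–3]. Many systems, however, are multiplex: the same vertices are joined by edges of several colours, each colour forming a layer.

Azimi-Tafreshi, Gómez-Gardeñes and Dorogovtsev [4] introduced the **k**-core of such a network, $\mathbf k=(k_a,k_b,\ldots)$. It is the largest subgraph in which every vertex has at least $k_a$ edges of each colour $a$. They derived equations for its size in locally tree-like networks without shared edges. For two layers they found a hybrid transition for every core except the (1,1)-core. They attributed the discrepancies with airline data to overlap, clustering, motifs and correlations, and left these effects open.

Later work addressed these effects separately. Degree correlations were included in the tree equations [5], also for a leaf-removal variant of the core [6], and interlayer correlations were shown to matter in real **k**-cores [7]. Overlap was described by multilinks [8] and treated by message passing for mutual connectivity on tree-like networks [9–11]. Cores and cascades in single networks were solved for trees of cliques or triangles [12–14]. On the rigorous side, local pruning rules have been analysed on sparse random graphs [15]. Dhara, Pandey and Schulman [16] recently gave a necessary and sufficient condition for the local limit to predict the size of a core. This condition must be verified for each model.

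The approach that can accommodate an arbitrary layer structure is the recursion for interdependent networks [17], applied to cores in Refs. [18,19]. It rests on the fact that, seen from one layer, the other layers remove vertices at random. Overlap destroys this property. A vertex that loses a shared edge may compensate with private edges, so its survival is no longer a conjunction of independent tests. To our knowledge, no equations are available for overlapping layers of arbitrary structure.

Here we obtain such equations and prove them. The idea is that each part of the network experiences the rest as independent random *thresholds*, as in the heterogeneous $k$-core [20]. The difficulty is that pruning may need a diverging number of rounds, during which the parts become correlated. We remove it by an exact relabelling of the vertices. Replacing an adaptive process by variables drawn in advance goes back to Sellke's construction for epidemics [21]; the relabelling itself appears to be new.

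Section II states and proves the general results and applies them to configuration-model and Erdős–Rényi networks. Section III treats networks with loops, and Sec. IV concludes.

## II. k-CORE ON MULTIPLEX NETWORKS WITH OVERLAP

### A. Analytical framework

We sort edges by the set of colours that they carry, as in Ref. [8]. Take $M$ graphs $G_1,\dots,G_M$ on $N$ vertices each, which we call *sheets*. They may be deterministic or random. All edges of sheet $i$ carry the colour set $m_i$, and layer $a$ is the union of the sheets with $a\in m_i$. Parallel edges are counted with multiplicity.

The vertices of each sheet are divided into a fixed number of classes. Class $\alpha$ has $N_\alpha$ vertices in every sheet, with $N_\alpha/N\to\rho_\alpha>0$. The multiplex is formed by identifying the vertex sets through independent, uniformly random, class-preserving bijections. Each vertex thus has one *copy* in each sheet, and the classes carry the correlations between sheets. Finally, each vertex is retained independently with probability $p$.

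Let $L=\max_a k_a\geq1$. The *score* $s_i(v,A)$ is the number of edges of sheet $i$ from $v$ to the set $A$, truncated at $L$. Put

$$R=\Big\{\mathbf s\in\{0,\dots,L\}^M:\ \sum_{i:\,a\in m_i}s_i\ge k_a\ \text{for every colour } a\Big\}.\tag{1}$$

The **k**-core $K$ is the largest set of retained vertices such that $(s_i(v,K))_i\in R$ for all $v\in K$. The proofs of Theorems 1 and 2 use only that $R$ is an increasing set and that the scores increase with $A$.

Now consider one sheet alone, and drop its index. Give its vertices thresholds $\theta_v\in\{0,\dots,L,\infty\}$, and let $C(\theta)$ be the largest set $A$ with $s(v,A)\ge\theta_v$ for all $v\in A$. For $1\le l\le L$ define

$$Y_{\alpha l}(\theta)=\#\{v\in C(\theta)\text{ of class }\alpha:\ \theta_v\le l\le s(v,C(\theta))\}.\tag{2}$$

This count increases when thresholds are lowered. Suppose that the thresholds are independent, with $\Pr(\theta_v\le l)=F_\alpha(l)$ in class $\alpha$, for $0\le l\le L$. If $\theta_v\le l$, resetting $\theta_v$ to zero does not change whether $v$ is counted. Therefore

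$$\mathbb E\,Y_{\alpha l}=N_\alpha F_\alpha(l)\,g^{(N)}_{\alpha l}(F),\tag{3}$$

where $g^{(N)}_{\alpha l}(F)$ is the probability that a random class-$\alpha$ vertex, with its own threshold set to zero, has score at least $l$ in the core. All loops and correlations of the sheet are contained in this function.

For $N\to\infty$ we describe a sheet by a *response* $g(F)$, with $1\ge g_{\alpha1}\ge\dots\ge g_{\alpha L}\ge0$, and use three conditions. An inequality with $o(1)$ means that, for every fixed error, it holds with probability tending to one.

- **(R1)** The function $g$ is non-decreasing and upper semicontinuous, and $Y_{\alpha l}/N_\alpha\le F_\alpha(l)g_{\alpha l}(F)+o(1)$ for each $F$.
- **(R2)** For each $F$ and $\lambda<1$, $Y_{\alpha l}/N_\alpha\ge F_\alpha(l)g_{\alpha l}(\lambda F)-o(1)$.
- **(R3)** If $F'\le F$ differs from $F$ only at entries $(\alpha,l)$ with $l\ge1$ and $g_{\alpha l}(F)=0$, then $g_{\alpha l}(F')=g_{\alpha l}(F)$ wherever $F_\alpha(l)>0$.

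The first two conditions are a law of large numbers that allows jumps. The third says that scores which almost never occur are irrelevant. All three concern a single sheet, and we verify them in Secs. II D and III.

To couple the sheets, consider arrays $y$ with $1\ge y_{i\alpha1}\ge\dots\ge y_{i\alpha L}\ge0$. For a class $\alpha$, let $S_1,\dots,S_M\in\{0,\dots,L\}$ be independent with $\Pr_{y,\alpha}(S_i\ge l)=y_{i\alpha l}$. Define

$$H_{i\alpha}(l;y)=\Pr\nolimits_{y,\alpha}\big[(S_1,\dots,S_{i-1},l,S_{i+1},\dots,S_M)\in R\big].\tag{4}$$

Our self-consistency equations are

$$y_i=g_i(F_i),\qquad F_{i\alpha}(l)=p\,H_{i\alpha}(l;y),\qquad i=1,\dots,M.\tag{5}$$

The right-hand side increases with $y$. By Tarski's theorem there is a largest solution $\hat y$, and it dominates every $y$ for which $y_i\le g_i(pH_i(y))$ for all $i$. The predicted core size is

$$n(p)=p\sum_\alpha\rho_\alpha\Pr\nolimits_{\hat y,\alpha}(\mathbf S\in R).\tag{6}$$

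Our first result makes no assumption on the sheets.

**Theorem 1 (exact decoupling).** *For any $N$ and any sheets, one can attach marks $U_0(v),\dots,U_M(v)\in[0,1]$ to the vertices and choose a random array $y$ with the following properties.*

*(i) For each $i\ge1$, the vectors $(U_j(v))_{j\ne i}$, indexed by the vertices of $G_i$, are independent and uniform on $[0,1]^M$, and independent of the sheets.*

*(ii) In each class, the unordered collection of points $(U_0(v),\dots,U_M(v))$ has the law of an independent uniform sample.*

*(iii) For $v$ of class $\alpha$, define $\ell_i(v)\in\{0,\dots,L\}$ by*

$$\ell_i(v)\ge l\iff U_i(v)\le y_{i\alpha l}\qquad(1\le l\le L).\tag{7}$$

*Then $K=\{v:U_0(v)\le p,\ \boldsymbol\ell(v)\in R\}$, and $\ell_i(v)=s_i(v,K)$ on $K$. Moreover, $K=C_i(\theta_i)$ for every $i$. Here $\theta_i(v)$ is the least value of $\ell_i(v)$ that would put $\boldsymbol\ell(v)$ in $R$, and is infinite if there is none or if $U_0(v)>p$.*

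Apart from the finitely many numbers $y$, each sheet therefore sees the rest of the network as independent noise. The second result identifies these numbers.

**Theorem 2 (size of the core).** *If all sheets satisfy (R1)–(R3), then for every $p'<p$*

$$n(p')-o(1)\le |K|/N\le n(p)+o(1).$$

*Hence $|K|/N\to n(p)$ in probability at every continuity point of $n$, and so for all but countably many $p$.*

*The upper bound needs only (R1). For the lower bound, (R2) and (R3) are needed in sheet $i$ only for $F\le p$ with $F_\alpha(0)\ge\hat F_{i\alpha}(0)$, where $\hat F$ belongs to the largest solution at $p'$.*

Without overlap, and with one sheet per colour, the thresholds in layer $a$ take only the values $k_a$ and $\infty$. Equations (5) then reduce to a recursion of the known type [17–19]. With overlap, the whole threshold distribution is needed.

### B. Pruning with relabelling

For each $i=0,\dots,M$ and each class $\alpha$, draw $N_\alpha$ independent uniform numbers in $[0,1]$, and call them *seats*. Sheet 0 is auxiliary. Its vertices are its seats, and it is identified with the other sheets in the same random way. A vertex is retained if its seat $U_0(v)$ in sheet 0 is at most $p$.

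We also fix $\kappa\in[0,p]$ and call $v$ *protected* if $U_0(v)\le\kappa$. Let $K_\kappa\supseteq K$ be the core obtained when protected vertices cannot be deleted, so that $K_0=K$. Given the sheets and the seats, the identification $\Pi$ is uniform among $\prod_\alpha(N_\alpha!)^M$ possibilities.

In each sheet $i\ge1$, place the copies on the seats of their class, one per seat, in a fixed initial way. Let $U_i(v)$ be the current seat of the copy of $v$. Each seat has a *level*, initially $L$, and $\ell_i(v)$ denotes the level of the seat $U_i(v)$. A vertex, with all its copies, is *live* if it is protected, or if it is retained and $\boldsymbol\ell(v)\in R$. Let $A$ be the set of live vertices. One step of the algorithm is as follows.

1. Take the first live copy, in a fixed order, whose level exceeds its score. Say it is the copy of $v$ in sheet $i$, with level $l>s_i(v,A)$. If there is no such copy, halt.
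2. In the same sheet and class, find the largest seat of level $l$. If its occupant is live, exchange that occupant with the copy of $v$.
3. Lower the level of this seat to $l-1$.

The *state* consists of the seating, the levels, and the list of live copies in each sheet $0,\dots,M$. It does not record which live copies belong to the same vertex. The next exchange and lowering depend only on the state. We also allow an early stop by any rule that depends only on the state.

The algorithm terminates, since each step lowers a level. It has three further properties.

- **(a)** The levels of seats and of copies never increase. Dead vertices stay dead, and their copies never move.
- **(b)** Within a sheet and class, the level is a non-increasing function of the seat. The levels thus always have the form (7) for some cutoffs $y$.
- **(c)** Every live $v$ has $\ell_i(v)\ge s_i(v,A)$ for all $i$. A vertex that dies in a step still satisfies this just after the step, with $A$ the live set before it.

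Let $\theta_i(v)$ be the least value of $\ell_i(v)$ that would make $v$ live, or $\infty$ if there is none. It is a function of $(U_j(v))_{j\ne i}$ and of $y$, and is non-increasing in $y$. We write $\theta_i[y]$ to display this dependence. Put

$$X_{i\alpha l}=\#\{v\text{ of class }\alpha:\ \theta_i(v)\le l\le\ell_i(v)\}.\tag{8}$$

**Lemma 1.** *At every moment, $A\supseteq K_\kappa$, $A\supseteq C_i(\theta_i)$ and $X_{i\alpha l}\ge Y_{i\alpha l}(\theta_i)$. If the algorithm halts without an early stop, all three are equalities, and $\ell_i=s_i(\cdot,A)$ on $A$.*

*Proof.* Suppose that $v$ is the first member of $K_\kappa$ to die, counting initially dead vertices as dying at step 0. By (c), its levels just afterwards are at least its scores in $K_\kappa$. It is then live, a contradiction.

Next fix the current thresholds, and suppose that $v$ was the first member of $C=C_i(\theta_i)$ to die. Just afterwards, its level in sheet $i$ was at least $s_i(v,C)\ge\theta_i(v)$. By (a), its other levels were at least their current values. Again $v$ was live, a contradiction.

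A vertex counted by $Y_{i\alpha l}$ is therefore live and has $\ell_i(v)\ge s_i(v,A)\ge l$. So it is counted by $X_{i\alpha l}$.

At a halt, levels equal scores on $A$. Hence $A$ satisfies the conditions defining $K_\kappa$ and $C_i(\theta_i)$, and equals both. A vertex counted by $X_{i\alpha l}$ is live and has score at least $l$, so it is counted by $Y_{i\alpha l}$. ∎

For $J\subseteq\{1,\dots,M\}$, let $\Pi_J$ be obtained from $\Pi$ by replacing every copy in a sheet $i\in J$ with its final seat. This is a class-preserving identification of the seats of the sheets in $J$ with the vertices of the other sheets.

**Lemma 2.** *For every $J$, the map $\Pi\mapsto\Pi_J$ is a bijection. Thus $\Pi_J$ is uniformly distributed.*

*Proof.* The two sets have the same size, so it suffices to prove injectivity. Let $\Pi_J=\Pi'_J$. We show by induction that the two runs have the same state after each step $t\ge0$.

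If the states agree before step $t$, then both runs stop, or both make the same exchange and lowering. Suppose that $v$ dies at step $t$ of the first run. Its copies never move again, so its entry $w$ in $\Pi_J$ consists of its seats and copies as they stand after this step. Let $v'$ be the vertex with the entry $w$ in $\Pi'_J$.

Call $w$ *bad* when a vertex formed from its components would not be live. The entry $w$ is bad after step $t$ in both runs, and it stays bad by (a). Since $v'$ occupies $w$ at the end of the second run, it dies at some step $t'$.

If $t'<t$, the sheet-0 component of $w$ is dead before step $t$ in the second run, and hence in the first. This is impossible, because it is a copy of $v$.

If $t'>t$, consider the moment between the exchange and the lowering of step $t'$. The vertex $v'$ is still live, and it already occupies $w$. This is impossible, because $w$ is bad.

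Thus $t'=t$. The seatings agree, so $v$ and $v'$ consist of the same copies. By symmetry the same copies die in both runs, which completes the induction. The final seatings agree, and therefore $\Pi=\Pi'$. ∎

*Proof of Theorem 1.* Use the final seats as marks. For (i), apply Lemma 2 with $J=\{1,\dots,M\}\setminus\{i\}$. Given the sheets and seats, the seats of the other sheets are assigned to the vertices of $G_i$ by independent uniform bijections within each class. An independent uniform sample placed in uniformly random order is again such a sample. For (ii), argue in the same way with $J=\{1,\dots,M\}$. Part (iii) is Lemma 1 with $\kappa=0$. ∎

Properties (i) and (ii) hold equally for $\kappa>0$ and after an early stop, as the same proof shows.

### C. Size of the core

We now prove Theorem 2. Write $F_{i\alpha}(l;y)=\kappa+(p-\kappa)H_{i\alpha}(l;y)$. By (i), for each *fixed* $y$ the thresholds $\theta_i[y]$ are independent with this distribution function. Changing every entry of $y$ by at most $\delta$ changes $F$ by at most $ML\delta$.

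By (ii) and the Glivenko–Cantelli theorem for boxes, the final configuration satisfies

$$\frac{X_{i\alpha l}}{N_\alpha}=y_{i\alpha l}F_{i\alpha}(l;y)+o(1),\qquad \frac{|A|}{N}=\kappa+(p-\kappa)\sum_\alpha\rho_\alpha\Pr\nolimits_{y,\alpha}(\mathbf S\in R)+o(1).\tag{9}$$

The errors are uniform in $y$, so Eq. (9) applies to the random cutoffs. We omit the indices $i,\alpha$ when they are clear.

*Upper bound.* Take $\kappa>0$ and run the algorithm until it halts. Round the cutoffs $y$ up to $y^+$, on a fixed finite grid of mesh at most $\delta$. With high probability, the bound in (R1) holds with error $\delta$ at all grid points simultaneously. Lemma 1 and Eq. (9) give

$$y_lF(l;y)-\delta\le\frac{Y_l(\theta[y])}{N_\alpha}\le\frac{Y_l(\theta[y^+])}{N_\alpha}\le F(l;y^+)\,g_l(F(y^+))+\delta .$$

Since $F\ge\kappa$, it follows that $y^+_l\le g_l(F(y^+))+(ML+3)\delta/\kappa$. For small $\delta$, the array $y^+$ therefore lies in

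$$\Omega_\kappa=\{y:\ y_i\le g_i\big(\kappa+(p-\kappa)H_i(y)\big)+\kappa\ \text{ for all } i\}.$$

By upper semicontinuity, any limit of points of $\Omega_\kappa$ as $\kappa\to0$ satisfies $y_i\le g_i(pH_i(y))$. Such a limit is at most $\hat y$. Compactness, Eq. (9) and $K\subseteq K_\kappa$ now give $|K|/N\le n(p)+o(1)$.

*Lower bound.* Take $\kappa=0$. Let $\hat y$ now be the largest solution at $p'<p$, and put $\hat F=p'H(\hat y)$. We construct a barrier that the cutoffs cannot cross.

First we discard useless levels. Call a level $l\ge1$ of $(i,\alpha)$ *idle* if $\hat F_{i\alpha}(l)=0$. Let $\mathbf S$ have the law given by $\hat y$, and obtain $\mathbf S'$ by replacing idle values with zero. Let $y'\le\hat y$ be the corresponding array.

A vector in $R$ that has positive probability has no idle component, so $\Pr(\mathbf S'\in R)=\Pr(\mathbf S\in R)$. More generally, let $\mathbf s\in R$ have $s_j$ in the support of $S_j$ for all $j\neq i$, and let $s_i$ be at most the largest possible value of $S_i$. Raising $s_i$ to that value shows that no $s_j$ with $j\ne i$ is idle.

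Consequently $F'=p'H(y')$ agrees with $\hat F$ at $l=0$ and wherever $\hat y_l=g_l(\hat F)>0$. Call $l\ge1$ an *atom* if $y'_l>y'_{l+1}$, with $y'_{L+1}=0$. Atoms are not idle, so (R3) gives, at every atom,

$$F'(l)>0,\qquad g_l(F')=\hat y_l\ge y'_l>0 .$$

Choose $\lambda,\mu<1$ with $\lambda\mu^Mp\ge p'$, and let the barrier be $y^*=\mu y'$. It corresponds to resetting each $S'_i$ to zero with probability $1-\mu$. Hence $H(y^*)\ge\mu^MH(y')$, and $\lambda F(y^*)\ge F'$.

Run the algorithm, but stop just before any step that would lower a level-$l$ seat of value at most $y^*_l$. All seats up to $y^*_l$ then keep a level of at least $l$. We may thus describe the final levels by cutoffs $y\ge y^*$.

Suppose that an early stop occurs at $(i,\alpha,l)$. The seat concerned is the largest of level $l$, so we may take $y_l=y^*_l$. Its value exceeds $y^*_{l+1}$, so $l$ is an atom.

Round $y$ down to $y^-$, on a fixed finite grid of mesh at most $\delta$ that contains the entries of $y^*$. Then $y^-\ge y^*$, and $g_l(\lambda F(y^-))\ge g_l(F')\ge y'_l$. Apply (R2) at all grid points above $y^*$. With high probability, Lemma 1 and Eq. (9) give

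$$\mu y'_lF(l;y)+\delta\ge\frac{X_l}{N_\alpha}\ge\frac{Y_l(\theta[y^-])}{N_\alpha}\ge\big(F(l;y)-ML\delta\big)y'_l-\delta .$$

Since $F(l;y)\ge F'(l)$, this implies $(1-\mu)y'_lF'(l)\le(ML+2)\delta$. For small $\delta$ this is false at every atom.

With high probability there is therefore no early stop. Then $A=K$ and $y\ge y^*$, and Eq. (9) yields

$$|K|/N\ge p\mu^M\sum_\alpha\rho_\alpha\Pr\nolimits_{\hat y,\alpha}(\mathbf S\in R)-o(1)\ge n(p')-o(1).\qquad∎$$

Levels equal scores on the core, so the same bounds hold for the core vertices whose scores lie in any increasing subset of $R$. Since $L$ may be enlarged, this also gives the degree distribution of the core at continuity points of $\hat y$.

### D. Configuration-model networks

Let a sheet be a configuration-model multigraph. Assume that the degrees in class $\alpha$ converge, in distribution and in mean, to $P_\alpha(q)$, with overall mean $0<\langle q\rangle<\infty$. Let $x(F)$ be the largest solution in $[0,1]$ of

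$$x=\psi(x,F)\equiv\sum_{\alpha,q}\frac{\rho_\alpha\,qP_\alpha(q)}{\langle q\rangle}\;\mathbb E\,F_\alpha\big(\min\{L,\,1+\mathrm{Bin}(q-1,x)\}\big).\tag{10}$$

**Proposition 1.** *This sheet satisfies (R1)–(R3) with $g_{\alpha l}(F)=\sum_qP_\alpha(q)\Pr[\mathrm{Bin}(q,x(F))\ge l]$.*

*Proof.* We follow Janson and Luczak [3]; see Ref. [22] for random thresholds. Give the half-edges independent exponential lifetimes of mean one. Call $v$ heavy at time $t$ if at least $\theta_v$ of its lifetimes exceed $t$, and light otherwise. Repeatedly delete a surviving half-edge of a light vertex and pair it with the next half-edge to expire. When no such half-edge remains, the heavy vertices with their surviving half-edges form the core.

Put $x=e^{-t}$. Uniformly up to the halting time, the number of surviving half-edges is $N\langle q\rangle x^2+o(N)$. This estimate of Ref. [3] does not involve the thresholds. By the law of large numbers, which is uniform here by monotonicity, the number at heavy vertices is $N\langle q\rangle x\psi(x,F)+o(N)$.

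Up to one half-edge, the second count never exceeds the first, and they agree at the halt. The final value of $x$ is thus at most $x(F)+o(1)$. If $\xi=x(\lambda F)>0$, then $\psi(\xi,F)=\xi/\lambda>\xi$, so with high probability the process halts before $x$ falls to $\xi$. Also, at the final $x$,

$$Y_{\alpha l}/N_\alpha=F_\alpha(l)\sum_qP_\alpha(q)\Pr[\mathrm{Bin}(q,x)\ge l]+o(1).$$

The largest root $x(F)$ is non-decreasing and upper semicontinuous, so (R1) and (R2) follow.

If $x(F)=0$, then (R3) is trivial. Otherwise $g_{\alpha l}(F)=0$ only when $l$ exceeds every degree in the support of $P_\alpha$. Such values $F_\alpha(l)$ do not enter Eq. (10). ∎

The proposition also holds for Erdős–Rényi sheets. Given its degrees, such a sheet is a configuration model conditioned to be simple, an event whose probability is bounded away from zero [3].

Suppose that all sheets are of this kind, and let $P(\mathbf q)=\sum_\alpha\rho_\alpha\prod_iP_{i\alpha}(q_i)$. Every joint degree distribution with finite support has this form. Substituting Eq. (4) into Eq. (10) gives

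$$x_i=p\sum_{\mathbf q}\frac{q_iP(\mathbf q)}{\langle q_i\rangle}\Pr[\mathbf e_i+\mathrm{Bin}(\mathbf q-\mathbf e_i,\mathbf x)\in R],\qquad n=p\sum_{\mathbf q}P(\mathbf q)\Pr[\mathrm{Bin}(\mathbf q,\mathbf x)\in R].\tag{11}$$

Here $\mathbf e_i$ is a unit vector, the binomials are independent, and truncation at $L$ is understood. Each solution of Eq. (5) gives a solution of Eq. (11). Each solution of Eq. (11) gives an array with $y_i\le g_i(pH_i(y))$. The largest solutions therefore correspond.

Equations (11) are those that a tree calculation with multilinks would suggest. For $p=1$ and no overlap they are Eqs. (1) and (2) of Ref. [4]. Theorem 2 establishes them with overlap and correlations, and requires no stability assumption on the solution.

### E. Erdős–Rényi networks

Take two colours and $p=1$. Let the private sheets have mean degrees $c_a,c_b>0$, and let the shared sheet have mean degree $c_o$. Put $z_i=c_ix_i$, and let $\mathbf Q$ have independent Poisson components with means $z_i$. Equations (11) become

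$$z_i=c_i\Pr(\mathbf Q+\mathbf e_i\in R),\qquad n=\Pr(\mathbf Q\in R).\tag{12}$$

Dilution by $p$ multiplies the three mean degrees by $p$, and the resulting size by $p$. We write $T_j(z)=\Pr[\mathrm{Poisson}(z)\ge j]$ and use the bound $T_2(z)\le z/3.35$. Indeed, $\min_z z/T_2(z)=3.3509\ldots$ is the 3-core threshold [1].

**Proposition 2.** *Let $c_o$ increase while $c_a$ and $c_b$ are fixed.*

*(a) If $c_ac_b<1.67$, the (1,2)-core is born continuously at $c_o=1/(1+c_b)$.*

*(b) If $c_a,c_b<1.38$, the (2,2)-core is born continuously at $c_o=1$, with $n\simeq2(c_o-1)^2$.*

*(c) For an interval of values of $c=c_a=c_b$, the (2,2)-core is born continuously at $c_o=1$ and jumps at a larger $c_o$.*

*Proof.* We begin with two observations. The largest solution is right-continuous in $c_o$, since a limit of solutions is a solution. Also, if $c_o$ is raised, a positive solution with $z_o$ slightly increased satisfies all three equations with "$<$". These inequalities survive a small decrease of all mean degrees. By Theorem 2, the actual core size thus lies asymptotically between the left limit of $n$ in $c_o$ and $n$ itself. It suffices to study Eq. (12).

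(a) Put $W=z_b+z_o$. The equations are

$$z_o=c_o(1-e^{-W}),\quad z_a=c_aT_2(W),\quad z_b=c_b\big[1-e^{-z_o}+e^{-z_o}(1-e^{-z_a})(1-e^{-z_b})\big].\tag{13}$$

They imply $W\le[c_o(1+c_b)+c_bz_a](1-e^{-W})$. We also have $W/(1-e^{-W})\ge1+W/2$. If $c_o(1+c_b)\le1$ and $W>0$, it follows that $1/2\le c_ac_b/3.35$, contrary to assumption. So only the zero solution exists.

If $c_o(1+c_b)>1$, the linearized map $(z_o,z_b)\mapsto(c_oW,\,c_bz_o)$ has an eigenvalue above one. A small multiple of its positive eigenvector satisfies the equations with "$\le$". Hence $z_o>0$ and $n\ge T_2(z_o)>0$. Right-continuity completes the argument.

(b) Put $Z=\max(z_a,z_b)$ and $c=\max(c_a,c_b)$. Now

$$z_o=c_o\big[1-e^{-z_o}+e^{-z_o}(1-e^{-z_a})(1-e^{-z_b})\big],\qquad Z\le c\,T_2(Z+z_o).\tag{14}$$

For $c_o\le1$, the first relation gives $1-Z^2\le(1-z_o)e^{z_o}\le1-z_o^2/2$, so $z_o\le\sqrt2\,Z$. The second then gives $Z\le c(1+\sqrt2)Z/3.35$. For $c<1.38$ this forces the zero solution.

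For $c_o>1$, the shared sheet alone gives $z_o>0$. For small solutions, Eq. (14) yields $Z=O(z_o^2)$ and $z_o=c_o[z_o-z_o^2/2+O(z_o^3)]$. Hence $z_o\simeq2(c_o-1)$ and $n\simeq z_o^2/2$.

(c) Let $c_*$ be the infimum of the values of $c$ for which a nonzero solution exists at $c_o=1$. It is at least 1.38. It is finite, because for large $c$ a nonzero solution exists even at $c_o=0$ [4].

The expansion in (b) gives constants $\delta,B>0$ with the following property. If $c\le c_*+1$ and $1\le c_o\le1+\eta$, every solution with $Z+z_o\le\delta$ has $Z+z_o\le B\eta$. In particular, nonzero solutions at $c_o=1$ have $Z+z_o>\delta$. By compactness, a nonzero solution exists at $c=c_*$, $c_o=1$.

Fix $\eta>0$ with $B\eta<\delta/2$. By the second observation, the largest solution has $Z+z_o>\delta$ at $c_o=1+\eta$, for all $c$ slightly below $c_*$. For such $c$ it vanishes at $c_o=1$ and grows continuously from zero there. But $Z+z_o$ cannot take values in $(\delta/2,\delta]$ while $c_o\le1+\eta$. The solution must jump, and so must $n$, which is strictly increasing in $\mathbf z$. ∎

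Both cores are hybrid without overlap [4], so that classification does not survive when edges are shared. Double transitions of other origins are known for clustered single networks [14] and for mutual connectivity with correlated overlaps [11].

## III. MULTIPLEX NETWORKS WITH LOOPS

We turn to sheets for which a tree calculation is not available. Consider first a disjoint union of copies of finitely many finite graphs, or motifs, whose vertices are labelled by classes. Assume that the frequencies of the motifs converge.

**Proposition 3.** *Such a sheet satisfies (R1)–(R3), with the polynomial response $g=\lim g^{(N)}$.*

*Proof.* The count $Y_{\alpha l}$ is a sum of independent bounded contributions from the motifs. Equation (3) therefore gives (R1) and (R2).

For (R3), note that the levels with $g_{\alpha l}(F)=0$ form a final segment in each class. In motifs of positive frequency, almost surely no core vertex has a threshold in this segment. Raising such thresholds leaves the core unchanged, and Eq. (3) gives the claim. ∎

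Lattices cannot be split into independent pieces, but symmetry can replace independence, as in the sharp-threshold theorem of Friedgut and Kalai [23]. We use Talagrand's inequality [24]. Let $f$ be a function of independent bits whose probabilities are bounded away from 0 and 1. If $D_ef$ is its increment in bit $e$, then

$$\operatorname{Var}f\le \mathrm{const}\sum_e\frac{\|D_ef\|_2^2}{1+\ln(\|D_ef\|_2/\|D_ef\|_1)}.\tag{15}$$

**Proposition 4.** *Let there be one class, and let $p<1$. Suppose that every colour is carried by an Erdős–Rényi sheet of positive mean degree. Let the other sheets be vertex-transitive simple graphs of fixed degree, whose functions $g^{(N)}$ converge at all rational $F$. Then the conclusion of Theorem 2 holds. The response $g(F)$ of a transitive sheet is the infimum of these limits over rational $F'$ strictly above $F$.*

The assumed convergence concerns one lattice at a time, and always holds along a subsequence. We put $g=1$ when $F(L)=1$, where (R1) is trivial.

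*Proof.* We first show that between any $F^1$ and $F^2$, with $F^1(l)<F^2(l)$ for all $l$, there is a sequence $F_N$ for which $\operatorname{Var}(Y_l/N)\to0$ for every $l$.

Give each vertex independent bits $\xi_0,\dots,\xi_L$ with probabilities $\beta_0,\dots,\beta_L$. Let its threshold be the first $m$ with $\xi_m=1$, or $\infty$ if there is none. The distributions between $F^1$ and $F^2$ include those given by a closed cube of vectors $\beta$ inside $(0,1)^{L+1}$.

Each $f_l=Y_l/N$ is an increasing function of the bits with values in $[0,1]$. Integrating over the cube, we find a point at which $\sum_{l,m}\partial\,\mathbb Ef_l/\partial\beta_m\le B$, with $B$ independent of $N$. Each derivative is the sum of $\|D_ef_l\|_1$ over $N$ bits, and these terms are equal by transitivity. Hence $\|D_ef_l\|_1\le B/N$.

A term of Eq. (15) increases with $\|D_ef\|_2$, which is at most $\|D_ef\|_1^{1/2}$. It follows that $\operatorname{Var}f_l=O(1/\ln N)$, as required.

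The function $g$ is non-decreasing and upper semicontinuous by its definition. Choosing $F_N$ just above $F$, and using Eq. (3) and monotonicity, gives (R1). If $F(0)>0$, then $\lambda F$ is strictly below $F$, and choosing $F_N$ just below $F$ gives (R2). In this case $g_l(F)\ge F(0)^l>0$ for all $l$ up to the degree. Since $g$ does not depend on $F(l)$ for larger $l$, (R3) holds too.

It remains to check that $\hat F(0)>0$ in each transitive sheet. We may assume that $n(p')>0$, since otherwise the lower bound is trivial. For an Erdős–Rényi sheet $j$,

$$x_j=\mathbb E\hat F_j(\min\{L,1+S_j\})\ge\mathbb E\hat F_j(S_j)=n(p')>0 .$$

With positive probability, all Erdős–Rényi sheets therefore have score $L$. The rule $R$ then holds whatever the other scores are, so $\hat F(0)>0$. ∎

As an application, let two layers share a sheet with response $g$, and let their private edges be Erdős–Rényi. This describes local contacts common to both layers, together with long-range contacts specific to each. Put

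$$F(l)=p\,T_{k_a-l}(z_a)\,T_{k_b-l}(z_b),\qquad w_l=g_l(F)-g_{l+1}(F),$$

with $g_0=1$ and $g_{L+1}=0$. Equations (5) and (6) reduce to

$$z_a=c_a\,p\sum_{l=0}^Lw_l\,T_{k_a-l-1}(z_a)\,T_{k_b-l}(z_b),\qquad n=\sum_{l=0}^Lw_lF(l),\tag{16}$$

together with the equation obtained by exchanging $a$ and $b$.

For disjoint cliques of $q+1$ vertices, $g_l$ is the probability that, for some $s\ge l$, at least $s$ of $q$ independent thresholds are at most $s$. For triangles and $L\ge2$ this gives

$$g_2=F(2)^2,\qquad g_1=F(2)^2+2F(1)[1-F(2)].$$

For example, take shared triangles, $\mathbf k=(3,2)$, and no private edges of colour $b$. Then

$$z_a=c_ap^3(1-e^{-z_a})^2,\qquad n=p^3(1-e^{-z_a})^3.$$

The core appears with a jump at $c_ap^3=\min_z z/(1-e^{-z})^2\approx2.455$.

Now replace the triangles by a random 2-regular sheet, which leaves the joint degree distribution unchanged. Equation (11) gives $x_o=p\,x_o(1-e^{-z_a})$, so $x_o=0$ and $n=0$ for every $c_a$. A theory based only on degrees and overlaps would thus miss this core entirely.

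## IV. CONCLUSION

We have reduced the **k**-core of a random superposition of graphs to single-graph problems with independent random thresholds. The decoupling is exact at every size and for arbitrary sheets. It yields Eqs. (5) and (6), which include overlap, loops and correlations at the same time, and contain the equations of Ref. [4] as a special case. We proved that they give the limiting core size for configuration-model and motif sheets, and for lattices accompanied by Erdős–Rényi sheets. Because only monotonicity is used, the theory also gives the ordinary $k$-core of a randomly superposed union of graphs, and the core of any other increasing rule on truncated degrees.

Some questions remain open. The limit law requires the single-sheet conditions (R1)–(R3), and it does not determine the core size exactly at a jump. Correlations between sheets enter through finitely many classes, so a positive density of short loops that mix edges of different sheets is not covered. Such loops would require partially ordered scores, whereas our relabelling uses a total order. We have also not studied the connectivity of the core within each layer, or compared the equations with empirical networks.
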